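\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lcdef}{lcdef}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
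\numberwithin{equation}{section}

\title[Local cohomology of moduli of bundles]{Local cohomology of singular moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local rational cohomology, with its mixed Hodge numbers, at every point of the moduli space of semistable vector bundles on a curve of genus at least two, in all ranks and degrees. The same closed formula applies to the varieties of invariants of several matrices. As an application we compute the local cohomological defect of these spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and notations}

Let $C$ be a smooth projective curve of genus $g\ge 2$, and let $M_C(r,\ell)$ be the moduli space of semistable bundles of rank $r$ and degree $\ell$ on $C$. Its singularities are modelled on moduli spaces of quiver representations. The quivers $Q$ that occur have a finite vertex set $I$ and $m_{ij}$ arrows from $i$ to $j$, where
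\begin{equation}\label{eq quiver}
m_{ij}=m_{ji},\qquad m_{ij}-\delta_{ij}\ge 1\qquad\text{for all } i,j\in I.
\end{equation}
For $d\in\N^I$, let $M_d$ be the affine cone parametrizing semisimple representations of $Q$ of dimension vector $d$. Its local cohomology at the vertex is $H^*_c(M_d)$, which up to a shift is the reduced cohomology of the link. For the quiver with one vertex and $m$ loops, $M_d$ is the spectrum of the ring of invariants of $m$ matrices of size $d$.

The intersection cohomology of these varieties is known, by Kirwan \cite{Kir} in rank two and by Meinhardt, Mozgovoy and Reineke \cite{MR,MoR15} in general. Their local ordinary cohomology is less understood. The point counts of \cite{Rei,MoR09} give its Euler characteristic in each weight. In low degrees it enters the study of $\pi_2$ of character varieties by Florentino, Lawton and Ramras \cite{FLR}. To our knowledge the individual groups have not been determined in arbitrary rank. We determine them here.

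Put $\langle a,b\rangle=\sum_{i,j}(m_{ij}-\delta_{ij})a_ib_j$. For a tuple $\bd=(d_1,\dots,d_k)$ of nonzero dimension vectors, let $\Gamma_\bd$ be the graph on $\{1,\dots,k\}$ with $\langle d_i,d_j\rangle$ edges between $i\ne j$. In Section \ref{sec graphs} we attach to it an evenly graded vector space $Z(\Gamma_\bd)$, whose Poincar\'e polynomial is the evaluation $\mathsf T_{\Gamma_\bd}(0,q)$ of the Tutte polynomial. Define a linear operator $T$ and a series $A$ by
\[
Tx^d=(-q^{1/2})^{\langle d,d\rangle}x^d,\qquad
A=T\sum_{d\in\N^I}\frac{x^d}{\prod_{i\in I}\prod_{j=1}^{d_i}(1-q^{-j})}.
\]

\begin{theorem}\label{thm main}
Let $Q$ satisfy \eqref{eq quiver} and let $d\neq 0$.
\begin{itemize}
\item The mixed Hodge structure on $H^*_c(M_d)$ has only types $(w,w)$.
\item For $k\ge 1$, the space $\gr^W_{2w}H_c^{2w+k-1}(M_d)$ is isomorphic to the part of degree $2w$ of
\[
\Bigl(\bigoplus_{d_1+\dots+d_k=d} IH^*_c(M_{d_1})\otimes\dots\otimes IH^*_c(M_{d_k})\otimes Z(\Gamma_\bd)\Bigr)^{S_k},
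\]
where all $d_i$ are nonzero. There are no other graded pieces.
\item The dimensions $h_d(w,k)$ of these spaces are given by
\[
1+\sum_{d,w,k}(-1)^{k-1}h_d(w,k)\,q^ws^kx^d
=\Exp\Bigl((1-q)\Log\bigl(T\Exp(-s\Log A)\bigr)\Bigr).
\]
\end{itemize}
\end{theorem}

Setting $s=1$ recovers the point count. The variable $s$ separates the cohomological degrees, so the formula gives every Betti number.

The \emph{local cohomological defect} $\lcdef(X)$ of a variety $X$ is the largest $i$ such that ${}^p\cH^{-i}(\Q_X[\dim X])\neq 0$, see \cite{PS}.

\begin{theorem}\label{thm defect}
Let $X=M_C(r,\ell)$ and $n=\gcd(r,\ell)$. Alternatively, let $X$ be the variety of invariants of $g\ge2$ matrices of size $r$, and $n=r$.
\begin{itemize}
\item Let $E=\bigoplus_{i\in I} E_i^{\oplus d_i}$ be a point of $X$, where the $E_i$ are distinct and stable (respectively simple) of rank $r_i$. Then $H^*(X,X\smallsetminus\{E\})$ is given by Theorem \ref{thm main}, with $m_{ij}=\delta_{ij}+(g-1)r_ir_j$.
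\item We have
\[
\lcdef(X)=\max\Bigl\{0,\ (g-1)r^2\,\frac{n-1}{n}-2n\Bigr\}.
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor equations}
Suppose that $X$ is embedded with codimension $c$ in a smooth variety. Then near some point of $X$ at least $c+\lcdef(X)$ equations are needed to define it as a set. In particular, if $n>1$ and $(g,r)$ is not $(2,2)$, $(3,2)$ or $(2,3)$, then $X$ is not locally a set-theoretic complete intersection.
\end{corollary}
\begin{proof}
The local cohomological dimension of the embedding equals $c+\lcdef(X)$ by \cite{Ogus,RSW}, and it is a lower bound for the number of equations. For $n>1$ the defect vanishes exactly when $(g-1)(r/n)^2(n-1)\le 2$. This leaves the three pairs above.
\end{proof}

For matrix invariants, these three pairs are the ones in which the ring is a complete intersection, by Le Bruyn and Teranishi \cite{LT}.

\begin{remark}
The proof computes Deligne's weight spectral sequence \cite{Del} for a semisimplicial resolution of $M_d$ by smooth stacks. The resolution is built on the poset of direct sum decompositions, familiar from the work of Arone and Lesh \cite{AL}. Its first page is described with the cohomological Hall algebra of Kontsevich and Soibelman \cite{KS} and the coproduct of Davison \cite{Dav}. Our use of primitive elements is close to that in \cite{DM,DoM}. The evaluation $\mathsf T(0,q)$ and its derivation by deletion and contraction appear in the work of Hughes and Swartz \cite{HS} on quotients of spheres by tori.
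\end{remark}

\begin{remark}
The results are local. They do not give the global Betti numbers of $M_C(r,\ell)$; for those in rank two, see \cite{CLM}.
\end{remark}

\subsection*{Notations}
Varieties are complex and cohomology has coefficients in $\Q$. The Poincar\'e series of an evenly graded space is $P(V)=\sum_w\dim V^{2w}q^w$. We set $|d|=\sum d_i$. The plethystic exponential is $\Exp(f)=\exp\sum_{j\ge1}\psi_j(f)/j$, where $\psi_j$ raises $q^{1/2}$, $s$ and the $x_i$ to the $j$-th power. Its inverse is $\Log$.

\section{The singularities of the moduli spaces}

Fix a quiver satisfying \eqref{eq quiver}. Let $R_d$ be the vector space of its representations on $\bigoplus_i\C^{d_i}$, and let $G_d=\prod_i GL_{d_i}$, so that $M_d=R_d/\!/G_d$. The fibre $\cN_d\subset R_d$ over the vertex is the \emph{nullcone}. It consists of the nilpotent representations. Simple representations exist for every $d\ne0$, and $\dim M_d=1+\langle d,d\rangle$, see \cite{LP}. Since scaling contracts $M_d$ to its vertex, we have an isomorphism of mixed Hodge structures
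\begin{equation}\label{eq cone}
H^*(M_d,M_d\smallsetminus\{0\})\cong H^*_c(M_d).
\end{equation}

We use two results from the literature.

\begin{theorem}[\cite{LP,Las}]\label{thm slice}
Let $X$ and $E$ be as in Theorem \ref{thm defect}. Then $(X,E)$ is \'etale locally isomorphic to $(M_d,0)$ for the quiver with $m_{ij}=\delta_{ij}+(g-1)r_ir_j$. The points with the same ranks and multiplicities as $E$ form a stratum of dimension $\sum_i m_{ii}$.
\end{theorem}

\begin{theorem}[\cite{MR}]\label{thm IH}
The groups $IH^*_c(M_d)$ are concentrated in even degrees, and
\[
-\Log A=T^{-1}\sum_{d\ne0}\frac{P(IH^*_c(M_d))}{1-q}\,x^d .
\]
\end{theorem}

\section{Complexes attached to graphs}\label{sec graphs}

Let $\Gamma$ be a loopless graph on $\{1,\dots,k\}$, possibly with multiple edges. Its rank $\rk\Gamma$ is $k$ minus the number of components. For partitions of the vertex set, write $\pi<\pi'$ if $\pi'$ strictly refines $\pi$.

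Take variables $u_1,\dots,u_k$ of degree $2$. Let $O_\pi\subset\Q[u_1,\dots,u_k]$ be the subring generated by the $u_j-u_i$ with $i,j$ in the same block of $\pi$. Let $f_\pi\in O_\pi$ be the product of $u_j-u_i$ over the edges $\{i<j\}$ contained in a block. Define
\[
C^p(\Gamma)=\bigoplus_{\pi_0<\dots<\pi_p}f_{\pi_p}O_{\pi_0}.
\]
The summand of a subchain is contained in the summand of the chain. The alternating sums of these inclusions make $C^\bullet(\Gamma)$ a complex, which is functorial for isomorphisms of graphs.

\begin{proposition}\label{prop graphs}
The cohomology of $C^\bullet(\Gamma)$ is concentrated in degree $\rk\Gamma$. The graded space $Z(\Gamma):=H^{\rk\Gamma}(C^\bullet(\Gamma))$ satisfies $P(Z(\Gamma))=\mathsf T_\Gamma(0,q)$. If $\Gamma$ has no edges, then $Z(\Gamma)=\Q$ is spanned by the constant cochain $1$.
\end{proposition}
\begin{proof}
If $\Gamma$ has no edges, the summands depend only on $\pi_0$. Appending the discrete partition to a chain then contracts the complex onto the ring of the discrete partition, which is $\Q$.

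Now let $\epsilon=\{i,j\}$ be an edge, with $\lambda$ other edges parallel to it. Let $\Gamma/\epsilon$ be the contraction with its loops removed. We claim that there is an exact sequence
\begin{equation}\label{eq deletion}
0\to C^\bullet(\Gamma)\to C^\bullet(\Gamma\smallsetminus\epsilon)\to C^\bullet(\Gamma/\epsilon)\to0
\end{equation}
whose last map lowers the internal degree by $2\lambda$. The first two complexes differ only at chains in which $i$ and $j$ lie in one block of $\pi_p$. These are the chains of partitions for $\Gamma/\epsilon$. On the corresponding summands, define the last map by dividing by $(u_j-u_i)^\lambda$ and setting $u_i=u_j$. This proves the claim.

Suppose that $\Gamma$ is a forest with at least one edge. If it has exactly one edge, the last map of \eqref{eq deletion} sends $1$ to $1$, so $C^\bullet(\Gamma)$ is acyclic. If it has more, acyclicity follows from \eqref{eq deletion} by induction. In both cases $\mathsf T_\Gamma(0,q)=0$.

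If $\Gamma$ is not a forest, choose $\epsilon$ in a cycle. Then $\rk(\Gamma\smallsetminus\epsilon)=\rk\Gamma$ and $\rk(\Gamma/\epsilon)=\rk\Gamma-1$. By induction, the long exact sequence gives the concentration and the identity
\[
P(Z(\Gamma))=P(Z(\Gamma\smallsetminus\epsilon))+q^\lambda P(Z(\Gamma/\epsilon)).
\]
This is the recursion for $\mathsf T_\Gamma(0,q)$.
\end{proof}

\begin{remark}\label{rem beta}
If $\Gamma$ has an edge, then $\mathsf T_\Gamma(0,q)$ has no constant term. If $\Gamma$ is $2$-connected with at least two edges, the coefficient of $q$ is the beta invariant, which is positive \cite{Cra}.
\end{remark}

\section{Semisimplicial resolutions}

A \emph{decomposition} $D$ of a representation is an unordered set of nonzero subrepresentations of which it is the direct sum. A single summand is allowed. Let $S_D$ be the torus of automorphisms that are scalar on each summand. Write $D<D'$ if $D'$ strictly refines $D$. In that case $S_D\subset S_{D'}$.

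For $p\ge0$ we define a smooth algebraic groupoid. Its objects are the tuples $(\rho,D_0<\dots<D_p)$, where $\rho\in R_d$ and the $D_i$ are decompositions of $\rho$. Its morphisms are the elements of $G_d$ carrying one object to another, modulo the torus $S_{D_0}$ of the source. Let $\fX_p$ be the associated stack.

The components of $\fX_p$ correspond to the isomorphism types of chains of decompositions of the underlying graded vector space. If the summands of $D_p$ have dimension vectors $c_1,\dots,c_t$, the component is
\begin{equation}\label{eq component}
\Bigl[\,\prod_\nu R_{c_\nu}\Big/\Bigl(\bigl(\prod_\nu G_{c_\nu}\bigr)/S_{D_0}\Bigr)\rtimes\Sigma\,\Bigr].
\end{equation}
Here $\Sigma$ is the group of permutations of the summands that preserve their dimension vectors and the chain.

Omitting one of the $D_i$ is a functor of groupoids, and these functors satisfy the face identities strictly. We obtain a semisimplicial stack, empty for $p\ge|d|$, with an augmentation $\varepsilon\colon\fX_\bullet\to M_d$.

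\begin{proposition}\label{prop descent}
The map $\Q_{M_d}\to R\varepsilon_*\Q$ is an isomorphism.
\end{proposition}
\begin{proof}
We compute the stalk at a semisimple representation $E=\bigoplus_\alpha E_\alpha^{\oplus n_\alpha}$, where the $E_\alpha$ are distinct and simple.

Let a reductive group $H$ act on a smooth affine variety $Y$. By Luna's slice theorem, the stalk of the direct image of $\Q$ under $[Y/H]\to Y/\!/H$ is computed by restriction to the closed orbit in the fibre. The affine quotient associated with \eqref{eq component} is finite over $M_d$, because direct sum maps are finite \cite{MR}. Therefore
\[
(R^j\varepsilon_{p*}\Q)_E=\bigoplus_{D_\bullet}H^j\bigl(B(\Aut(E,D_\bullet)/S_{D_0})\bigr),
\]
where the sum runs over chains of decompositions of $E$ up to isomorphism.

Put $k=\sum n_\alpha$ and $W=\prod S_{n_\alpha}$. Fix a splitting of $E$ into $k$ simple summands, which determines a maximal torus of $\Aut(E)$. The classes of chains $D_\bullet$ correspond to the $W$-orbits of chains $\pi_\bullet$ of partitions of these summands. Restriction to the torus identifies the term of $D_\bullet$ with the invariants in $O_{\pi_0}$ of the stabilizer of $\pi_\bullet$.

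The stalks thus form the complex $C^\bullet(\Gamma)^W$, where $\Gamma$ has $k$ vertices and no edges. By Proposition \ref{prop graphs} its cohomology is spanned by $1$.
\end{proof}

The nerves of the groupoids form a semisimplicial object in simplicial varieties, to which the mixed Hodge theory of \cite[\S8]{Del} applies. By Proposition \ref{prop descent} and \eqref{eq cone}, we get a spectral sequence of mixed Hodge structures
\begin{equation}\label{eq ss}
E_1^{p,j}=H^j\bigl(\fX_p,\fX_p\smallsetminus\varepsilon^{-1}(0)\bigr)\ \Rightarrow\ H^{p+j}_c(M_d).
\end{equation}

To describe its first page, set
\[
\cH_d=H^*_{G_d}(R_d,R_d\smallsetminus\cN_d),\qquad \cH=\bigoplus_{d\in\N^I}\cH_d .
\]
Restriction to direct sums gives maps $\Delta_{a,b}\colon\cH_{a+b}\to\cH_a\otimes\cH_b$. They define a coassociative and cocommutative coproduct $\Delta$.

For $d\ne0$, let $u\in H^2(BG_d)$ be the mean of the Chern roots. By the Leray--Hirsch theorem,
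\begin{equation}\label{eq LH}
\cH_d=H^*_{G_d/\C^*}(R_d,R_d\smallsetminus\cN_d)\otimes\Q[u].
\end{equation}
Let $\partial=d/du$. It is the linear term of the coaction given by tensoring representations with a line bundle, so it is a coderivation of $\Delta$. Applying the same argument to the torus $S_{D_0}$ in \eqref{eq component} gives the following.

\begin{lemma}\label{lem E1}
The component \eqref{eq component} contributes to $E_1^{p,*}$ the $\Sigma$-invariant elements of $\cH_{c_1}\otimes\dots\otimes\cH_{c_t}$ that are killed by $\sum_{\nu\in B}\partial_\nu$ for every summand $B$ of $D_0$. Pullback along the face omitting $D_p$ is given by $\Delta$. The other pullbacks are inclusions. \qed
\end{lemma}

\section{The cohomology of the nullcones}

We recall the Hall product $*\colon\cH_a\otimes\cH_b\to\cH_{a+b}$ of \cite{KS}. Let $\widetilde R$ be the variety of pairs $(\rho,U)$, where $\rho\in R_{a+b}$ and $U$ is a subrepresentation of dimension vector $a$. One pulls back classes from $U$ and $\rho/U$, and pushes forward along the proper map $\widetilde R\to R_{a+b}$. This respects supports, since extensions of nilpotent representations are nilpotent. The virtual normal bundle of this map has Euler class
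\[
e(a,b)=\prod_{i,j\in I}\ \prod_{\alpha\le a_i,\ \beta\le b_j}(\eta_{j,\beta}-\xi_{i,\alpha})^{m_{ij}-\delta_{ij}},
\]
where $\xi$ and $\eta$ are the Chern roots of $G_a$ and $G_b$.

Exchanging the two factors multiplies $e(a,b)$ by $(-1)^{\langle a,b\rangle}$. For $a,b\ne0$, it is a monic polynomial of degree $\langle a,b\rangle$ in $1\otimes u-u\otimes1$, with coefficients in $H^*(B(G_a/\C^*)\times B(G_b/\C^*))$. By \eqref{eq LH}, it therefore acts injectively on $\cH_a\otimes\cH_b$.

The power sums of the Chern roots at each vertex act on $\cH$ as derivations of $*$, by the projection formula. So does $\partial$, because the correspondence defining $*$ commutes with tensoring by a line bundle.

\begin{lemma}\label{lem nullcone}
\begin{enumerate}
\item The space $\cH_d$ is spanned by classes of algebraic cycles. In particular it is even, and of type $(w,w)$ in degree $2w$.
\item The algebra $\cH$ is generated by the $\cH_d$ with $|d|=1$.
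\item We have $T^{-1}\sum_dP(\cH_d)x^d=1/A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Up to indexing, $\cH_d$ is the equivariant Borel--Moore homology of $\cN_d$. Stratify $\cN_d$ by the dimension vectors $a_1,a_2,\dots$ of the layers of the socle filtration. A filtration lowered by all arrows is the socle filtration exactly when the arrows are jointly injective from each layer after the first to the preceding one. Hence, up to affine space bundles and unipotent groups, the quotient stack of a stratum is a tower of Grassmann bundles over $BG_{a_1}$. Its homology is spanned by algebraic cycles. The long exact sequences of the stratification split into short ones, and the claim follows.

(2) The variety of representations with a complete graded flag lowered by all arrows maps properly onto $\cN_d$. Pushforward along this map is surjective on rational algebraic cycles, hence on homology by (1). Its image is the span of the products of elements of total dimension one.

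(3) Let $n_d=\#\cN_d(\mathbb F_z)/\#G_d(\mathbb F_z)$. The stratification shows that $n_d$ is a rational function of $z$, and that $P(\cH_d)=q^{\langle d,d\rangle}n_d$ for $z=q^{-1}$.

A nonzero nilpotent representation has a nonzero socle. So the M\"obius function $\prod_i(-1)^{a_i}z^{a_i(a_i-1)/2}$ sums to zero over the graded subspaces of the socle, where $a$ is the dimension vector of the subspace. Summing this over $\cN_d(\mathbb F_z)$ gives
\[
\sum_{a+b=d}\frac{z^{\langle a,b\rangle}\,n_b}{\prod_i\prod_{j=1}^{a_i}(1-z^j)}=0\qquad(d\ne0).
\]
Setting $z=q^{-1}$ and multiplying by $(-q^{1/2})^{\langle d,d\rangle}$ gives the claim.
\end{proof}

Give the category of $\N^I$-graded vector spaces the symmetry with signs $(-1)^{\langle a,b\rangle}$. The next statement says that the localized coproduct of \cite{Dav} has no poles on $\cH$.

\begin{proposition}\label{prop bialgebra}
There are unique maps $\delta_{a,b}\colon\cH_{a+b}\to\cH_a\otimes\cH_b$ with $\Delta_{a,b}=e(a,b)\,\delta_{a,b}$. They make $(\cH,*,\delta)$ a connected cocommutative bialgebra for this symmetry.
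\end{proposition}
\begin{proof}
Let $y_1\in\cH_a$, $y_2\in\cH_b$ and $a+b=c'+c''$. We compute $\Delta_{c',c''}(y_1*y_2)$ by localization with respect to the $\C^*$ scaling the second summand. The classes to be inverted act injectively on $\cH_{c'}\otimes\cH_{c''}$ by \eqref{eq LH}.

The fixed points in $\widetilde R$ are the pairs $(\rho'\oplus\rho'',U'\oplus U'')$. Their components are indexed by the splittings $a=a'+a''$ and $b=b'+b''$ with $a'+b'=c'$. The moving part of the virtual normal bundle has Euler class $e(a',b'')e(a'',b')$. Thus
\[
\Delta_{c',c''}(y_1*y_2)=\sum(*\otimes*)\bigl(e(a',b'')\,e(a'',b')\cdot\Delta_{a',a''}y_1\otimes\Delta_{b',b''}y_2\bigr),
\]
where the two middle factors are exchanged before multiplying.

Suppose that $\delta y_1$ and $\delta y_2$ exist. The class $e(c',c'')$ pulls back to the product $e(a',a'')e(a',b'')e(b',a'')e(b',b'')$. By the projection formula, the right side above equals
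\[
e(c',c'')\sum(-1)^{\langle a'',b'\rangle}(*\otimes*)\bigl(\delta_{a',a''}y_1\otimes\delta_{b',b''}y_2\bigr).
\]
So $\delta(y_1*y_2)$ exists and satisfies the bialgebra identity. The generators of Lemma \ref{lem nullcone}(2) have only trivial splittings, so $\delta$ exists on all of $\cH$. Uniqueness, coassociativity and cocommutativity follow from the injectivity of the classes $e(a,b)$ and the properties of $\Delta$.
\end{proof}

Let $\fg=\bigoplus_{d\ne0}\fg_d$ be the space of primitive elements, which is the same for $\Delta$ and $\delta$. It is stable under $\partial$ and under $H^*(BG_d)$. Since $[\partial,u]=1$ and $\partial$ is locally nilpotent,
\begin{equation}\label{eq primitives}
\fg_d=\fp_d\otimes\Q[u],\qquad \fp_d:=\fg_d\cap\ker\partial .
\end{equation}

For a tuple $\bd=(d_1,\dots,d_k)$ put $V_\bd=\fg_{d_1}\otimes\dots\otimes\fg_{d_k}$. For a partition $\pi$ of $\{1,\dots,k\}$, let $e_\pi$ be the product of the classes $e(d_i,d_j)$ over the pairs $i<j$ in a common block. Write $e_\bd$ for $e_\pi$ when $\pi$ has one block.

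\begin{corollary}\label{cor PBW}
There is an isomorphism of graded vector spaces
\[
\Phi\colon\cH_d\xrightarrow{\ \sim\ }\bigoplus_{k}\Bigl(\bigoplus_{d_1+\dots+d_k=d}e_\bd V_\bd\Bigr)^{S_k},
\]
where $S_k$ permutes the factors without signs. It commutes with $\partial$. It identifies the iterates of $\Delta$ with the inclusions $e_\bd V_\bd\subset e_\pi V_\bd$.
\end{corollary}
\begin{proof}
After twisting the product by signs, our symmetry becomes that of super vector spaces \cite[\S2.6]{KS}. By the theorems of Milnor--Moore and Poincar\'e--Birkhoff--Witt \cite{MM}, symmetrization $\Sym(\fg)\to(\cH,\delta)$ is then an isomorphism of coalgebras. Let $\pr\colon\cH\to\fg$ be the resulting projection. It commutes with every derivation preserving $\fg$. So it commutes with $\partial$ and with the power sums, which generate $H^*(BG_d)$.

Let $\delta^{(k)}$ and $\Delta^{(k)}$ be the iterated coproducts with $k$ factors. The maps $\pr^{\otimes k}\delta^{(k)}$ identify $\cH$ with the tensors that are symmetric for the signed action. Define $\Phi=(\pr^{\otimes k}\Delta^{(k)})_k$. Its component in $V_\bd$ is $e_\bd\pr^{\otimes k}\delta^{(k)}$. Multiplication by $e_\bd$ is injective and turns the signed action into the unsigned one, so $\Phi$ is an isomorphism. The last assertion follows from the coassociativity of $\Delta$.
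\end{proof}

\begin{corollary}\label{cor series}
We have $P(\fp_d)=P(IH^*_c(M_d))$. If $s$ records the index $k$ in Corollary \ref{cor PBW}, the Poincar\'e series of $\cH$ is $T\Exp(-s\Log A)$.
\end{corollary}
\begin{proof}
The degree of $e_\bd$ is $\langle d,d\rangle-\sum_i\langle d_i,d_i\rangle$. Repeated factors $\fg_a$ contribute symmetric powers if $\langle a,a\rangle$ is even, and exterior powers otherwise. So the series of $\cH$ is
\[
T\Exp\Bigl(s\,T^{-1}\sum_dP(\fg_d)x^d\Bigr).
\]
At $s=1$, Lemma \ref{lem nullcone}(3) gives $T^{-1}\sum_dP(\fg_d)x^d=-\Log A$. We conclude by \eqref{eq primitives} and Theorem \ref{thm IH}.
\end{proof}

\section{The local cohomology of the quiver moduli spaces}

We now compute \eqref{eq ss}. Put $\fp_\bd=\fp_{d_1}\otimes\dots\otimes\fp_{d_k}$, so that $V_\bd=\fp_\bd\otimes\Q[u_1,\dots,u_k]$. The elements of $V_\bd$ killed by $\sum_{i\in B}\partial_i$ for all blocks $B$ of $\pi$ form the subspace $\fp_\bd\otimes O_\pi$. As in Section \ref{sec graphs}, alternating sums of inclusions define a complex
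\[
K^p(\bd)=\bigoplus_{\pi_0<\dots<\pi_p}e_{\pi_p}\cdot(\fp_\bd\otimes O_{\pi_0}).
\]

\begin{proposition}\label{prop splitting}
There is an isomorphism of complexes of graded vector spaces
\[
E_1^{\bullet,*}\cong\bigoplus_{k\ge1}\Bigl(\bigoplus_{d_1+\dots+d_k=d}K^\bullet(\bd)\Bigr)^{S_k}.
\]
The $k$-th summand has cohomology only in degree $k-1$, where it is isomorphic to $\bigl(\bigoplus_\bd\fp_\bd\otimes Z(\Gamma_\bd)\bigr)^{S_k}$.
\end{proposition}
\begin{proof}
Apply $\Phi$ to each tensor factor in Lemma \ref{lem E1}. An element of $\cH_{c_1}\otimes\dots\otimes\cH_{c_t}$ becomes, for each $k$, an $S_k$-equivariant family of vectors in the spaces $e_\pi V_\bd$. The family is indexed by the tuples $\bd$ and the ordered partitions $\pi$ of $\{1,\dots,k\}$ with block sums $c_1,\dots,c_t$.

Taking $\Sigma$-invariants and summing over the components of $\fX_p$ replaces these ordered partitions by the chains $\pi_0<\dots<\pi_p=\pi$. The operators $\sum_{i\in B}\partial_i$, for the blocks $B$ of $\pi_0$, commute with the injective operator $e_{\pi_p}$. Hence their common kernel in $e_{\pi_p}V_\bd$ is $e_{\pi_p}(\fp_\bd\otimes O_{\pi_0})$. By Corollary \ref{cor PBW}, all face maps become inclusions. This proves the first claim.

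For the second, give $V_\bd$ the decreasing filtration by degree in $\fp_\bd$. It is compatible with permutations and finite in each degree. We have
\[
e(d_i,d_j)=(u_j-u_i)^{\langle d_i,d_j\rangle}+\text{terms raising the degree in }\fp_\bd .
\]
The leading term acts injectively. So the associated graded complex of $K^\bullet(\bd)$, for the induced filtration, is $\fp_\bd\otimes C^\bullet(\Gamma_\bd)$. By \eqref{eq quiver} the graph $\Gamma_\bd$ is connected, so it has rank $k-1$. The claim follows from Proposition \ref{prop graphs} and the exactness of taking $S_k$-invariants.
\end{proof}

\begin{corollary}\label{cor weights}
The first two assertions of Theorem \ref{thm main} hold.
\end{corollary}
\begin{proof}
By Lemmas \ref{lem E1} and \ref{lem nullcone}(1), $E_1^{p,j}$ vanishes for odd $j$ and has type $(w,w)$ for $j=2w$. Thus \eqref{eq ss} degenerates at $E_2$, and
\[
\gr^W_{2w}H_c^{2w+p}(M_d)=E_2^{p,2w}.
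\]
By Proposition \ref{prop splitting}, only the summand $k=p+1$ contributes to this group. Corollary \ref{cor series} identifies each $\fp_{d_i}$ with $IH^*_c(M_{d_i})$ as a graded vector space.
\end{proof}

\begin{corollary}\label{cor formula}
The generating series in Theorem \ref{thm main} holds.
\end{corollary}
\begin{proof}
By Proposition \ref{prop splitting}, the first page is graded by $k$. Let $c_p$ be the Poincar\'e series of $E_1^{p,*}$ in $q$ and $s$, summed over $d\neq0$ with weights $x^d$. The left side of the formula equals $1+\sum_p(-1)^pc_p$.

Put $h=T\Exp(-s\Log A)-1$ and $\mathsf E(f)=\Exp(f)-1$. Consider the analogue of $c_p$ for weak chains $D_0\le\dots\le D_p$. Each level of such a chain groups the summands of the next level into nonempty unordered sets. Dividing by $S_{D_0}$ contributes a factor $1-q$ for each summand of $D_0$. A weak chain is a strict chain together with a choice of the positions of its strict steps. By Lemma \ref{lem E1} and Corollary \ref{cor series}, we get
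\[
\sum_{j}\binom pj c_j=\mathsf E\bigl((1-q)\,\mathsf E^{\circ p}(h)\bigr)\qquad(p\ge0).
\]

Fix $d$ and compare the coefficients of $x^d$. On the left only the terms $j<|d|$ occur, so this coefficient is a polynomial in $p$. On the right it is a polynomial function of $p\in\mathbb Z$, because plethystic substitution of $\mathsf E$ is a unipotent linear operator on symmetric functions modulo those of degree greater than $|d|$. We may therefore put $p=-1$, which gives
\[
\sum_j(-1)^jc_j=\mathsf E\bigl((1-q)\Log(1+h)\bigr).\qedhere
\]
\end{proof}

Together, Corollaries \ref{cor weights} and \ref{cor formula} give Theorem \ref{thm main}.

\begin{example}
For $m\ge2$ matrices of size two, the formula gives
\[
\sum_j\dim H^j_c(M_2)\,t^j=\sum_{i=0}^{\lfloor m/2\rfloor-1}t^{8m-6-4i}+\sum_{i=1}^{\lfloor m/2\rfloor-1}t^{4m+4i+1}.
\]
For two matrices of size three, $H^j_c(M_3)$ is one-dimensional for $j=20,17,16$, of weights $20,16,14$, and it vanishes otherwise. The three classes come from the decompositions $3$, $2+1$ and $1+1+1$.
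\end{example}

\section{The local cohomology of the moduli spaces of bundles}

Let $X$ and $n$ be as in Theorem \ref{thm defect}. Its first assertion follows from Theorem \ref{thm slice} and \eqref{eq cone}. For the second, set
\[
\theta=(g-1)r^2\,\frac{n-1}{n}-2n .
\]

\begin{proposition}\label{prop bound}
Let $E\in X$ lie in a stratum of dimension $\sigma$. Then
\[
H^j(X,X\smallsetminus\{E\})=0\qquad\text{for } j<\dim X+\sigma-\max\{0,\theta\}.
\]
If $\theta>0$ and $E$ has $n$ distinct summands, the group is nonzero for $j=\dim X+\sigma-\theta$.
\end{proposition}
\begin{proof}
Let $(M_d,0)$ be the local model at $E$. For a dimension vector $a$, put $\sigma(a)=\sum_{a_i\ne0}m_{ii}$, so that $\sigma=\sigma(d)$. The traces of the loops split off a factor $\C^{\sigma(a)}$ from $M_a$. Artin vanishing for the remaining affine factor gives
\[
IH^j_c(M_a)=0\qquad\text{for } j<1+\langle a,a\rangle+\sigma(a).
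\]
In particular, the term $k=1$ of Theorem \ref{thm main} lies in degrees at least $\dim X+\sigma$.

Let $k\ge2$, and let $N$ be the number of edges of $\Gamma_\bd$. We have
\[
\sum_i\langle d_i,d_i\rangle=\dim X-1-2N,\qquad\sum_i\sigma(d_i)\ge\sigma .
\]
By Remark \ref{rem beta}, the space $Z(\Gamma_\bd)$ lies in degrees at least $2$. So the term of $\bd$ lies in degrees at least
\begin{equation}\label{eq degree}
(k+\dim X-1-2N+\sigma)+2+(k-1)=\dim X+\sigma-(2N-2k).
\end{equation}

Each $d_i$ corresponds to a sum of summands of $E$, whose total rank $\rho_i$ is a multiple of $r/n$. These ranks add up to $r$, and $N=(g-1)\sum_{i<j}\rho_i\rho_j$. Splitting one of the $\rho_i$ in two raises $k$ by one and $N$ by at least one. Hence $2N-2k$ is at most its value for $n$ equal parts, which is $\theta$. This proves the vanishing.

Now suppose that $\theta>0$ and that $E$ has $n$ distinct summands, so $d=(1,\dots,1)$. Take the $d_i$ to be the $n$ unit vectors. Their orderings are permuted freely by $S_n$, and $M_{d_i}=\C^{m_{ii}}$. The graph $\Gamma_\bd$ contains the complete graph and has $N>n\ge2$ edges. By Remark \ref{rem beta}, $Z(\Gamma_\bd)$ is nonzero in degree $2$. So the bound \eqref{eq degree} is attained.
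\end{proof}

\begin{corollary}
We have $\lcdef(X)=\max\{0,\theta\}$.
\end{corollary}
\begin{proof}
By the costalk description of the perverse $t$-structure, $\Q_X[\dim X]$ lies in ${}^pD^{\ge-i}$ if and only if $H^j(X,X\smallsetminus\{E\})=0$ for every stratum $S$, every $E\in S$ and all $j<\dim X+\dim S-i$. Proposition \ref{prop bound} shows that the least such $i$ is $\max\{0,\theta\}$.
\end{proof}

This completes the proof of Theorem \ref{thm defect}.

\end{document}
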